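\documentclass{amsart}
\usepackage{amsmath, amssymb, amsthm}

\title{Aggregating Vacillatory Learners}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}

\newcommand{\Fex}{\mathrm{TxtFex}}
\newcommand{\Team}{\mathrm{Team}}
\newcommand{\Last}{\mathrm{Last}}
\newcommand{\content}{\mathrm{content}}
\newcommand{\upto}{{\upharpoonright}}

\begin{document}

\begin{abstract}
In 1995, Jain and Sharma studied what fraction of a team of $\Fex_b$-learners must succeed for the team to be replaceable by one $\Fex_b$-learner~\cite{JS95}. Such a learner may end by alternating among $b$ correct hypotheses. The threshold is $2/3$ for $b=1$ and $5/6$ for $b=2$, and the larger finite values of $b$ were left open. We show that for every $b\geq 3$ no fraction below $1$ is enough: a single failure in an arbitrarily large team already prevents aggregation. We also determine asymptotically how many hypotheses are needed. If $m>n/2$ members of a team of $n$ succeed, then the optimal vacillation bound for a single learner is $(n-m+1-o(1))b$ as $b\to\infty$. Its exact value is computable from $m$, $n$ and $b$.
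\end{abstract}

\maketitle

\section{Introduction}

To show that teams of vacillatory learners cannot be aggregated, we build, for each machine, a set that a fixed team learns and that machine does not. The method comes from Beros's separation of $\Fex^*_*$ from $\mathrm{TxtFext}^*_*$~\cite{Beros}. Adapting the locking sequences of Blum and Blum~\cite{BB}, he looks for strings past which a machine is limited to finitely many hypotheses. He builds two sets that are drawn together when a candidate string is refuted, and that end too far apart for those hypotheses if the search succeeds. We replace the two sets with an array of sets, and we move them apart according to a strategy in a finite game. This game turns out to decide exactly when a team can be replaced by one machine. The rest of the paper finds winning strategies for it.

We write $W_e$ for the computably enumerable (c.e.) set with code $e$, $W_{e,s}$ for its enumeration up to stage $s$, and $\langle x,y\rangle$ for a computable pairing bijection. An \emph{enumeration}, or text, is an infinite sequence $T$ of natural numbers and pause symbols, and $T\upto t$ is its initial segment of length $t$. Finite strings are denoted by $\sigma$ and $\tau$. The \emph{content} of a string or an enumeration is the set of numbers occurring in it.

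A \emph{learner} is a total computable function from strings to codes. Totality costs nothing for the criteria below, since a partial machine can repeat its latest hypothesis while it computes the next. Applying this delay to all partial machines gives an effective list $M_0,M_1,\ldots$ of learners, and every learnable family is learned by one of them. The parameters $b,c,m,n$ are positive integers with $m\leq n$.

\begin{Definition}[\cite{Case}]
Let $M$ be a learner.
\begin{enumerate}
\item $M$ \emph{$\Fex_b$-identifies} an enumeration $T$ if there is a set of at most $b$ codes for $\content(T)$ that contains $M(T\upto t)$ for all large $t$.
\item $M$ \emph{$\Fex_b$-learns} a set if it $\Fex_b$-identifies all enumerations of that set.
\item $\Fex_b$ consists of the families all of whose members are $\Fex_b$-learned by a single learner.
\end{enumerate}
\end{Definition}

\begin{Definition}[\cite{JS95}]
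Teams are compared with single learners as follows.
\begin{enumerate}
\item A family is in $\Team^m_n\Fex_b$ if there are $n$ learners such that each set in the family is $\Fex_b$-learned by at least $m$ of them.
\item The \emph{aggregation ratio} of $\Fex_b$ is the least $r\in[0,1]$ such that $\Team^m_n\Fex_b=\Fex_b$ whenever $m/n>r$.
\end{enumerate}
\end{Definition}

A team may consist of copies of one learner, so $\Fex_b\subseteq\Team^m_n\Fex_b$. For the two smallest values of $b$, a large enough majority gives the reverse inclusion.

\begin{Theorem}[Jain, Sharma]\label{one}
The aggregation ratio of $\Fex_1$ is $2/3$.
\end{Theorem}

\begin{Theorem}[Jain, Sharma]\label{two}
The aggregation ratio of $\Fex_2$ is $5/6$.
\end{Theorem}

These are proved in \cite{JS96} and \cite{JS95}, respectively. We know of no later determination of the ratio for any finite $b\geq3$. One might expect a sequence of thresholds increasing towards $1$, but we shall see that it reaches $1$ at the third term. To measure the failure of aggregation, let
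$$\kappa(m,n,b)=\min\{c:\Team^m_n\Fex_b\subseteq\Fex_c\}\qquad(m>n/2).$$
Section~\ref{sgame} shows that $\kappa$ is finite and computable, Section~\ref{sthree} settles the aggregation ratios, and Section~\ref{sasym} finds the growth of $\kappa$ in $b$.

Our game has close relatives outside learning theory. These are Martin's game \cite{Solovay,Ageev} and the game of cats and ants \cite{Ver,SVZ}, both from the study of enumeration complexity, and the on-line chain partitioning of up-growing orders \cite{Felsner}. Their known lower bounds do not apply here, where the moves of the first player are restricted by the structure of a team. We return to these connections in the conclusion.

\section{Deciding $\Team^m_n\Fex_b\subseteq\Fex_c$}\label{sgame}

We first describe the game informally. Suppose that $m$ team members have each settled on $b$ hypotheses, and arrange these in $m$ rows. As many as $f=n-m$ of the rows may be useless, so any set coded in $m-f$ rows could be the target. A single learner has to match every such set with one of its own $c$ hypotheses. Player I repeatedly chooses hypotheses from at least $m-f$ rows and makes their sets equal. Player II must then make one of the learner's sets equal to them. Numbers cannot be removed from a c.e.\ set, so each answer limits where the same hypothesis can be used later.

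\begin{Definition}
Let $0\leq f<m$. The game $G(m,f,b,c)$ is played on the board $B=\{1,\ldots,m\}\times\{1,\ldots,b\}$, whose cell $(i,j)$ lies in \emph{row} $i$. A \emph{selection} is a set of at least $m-f$ cells, no two in the same row. Player II has $c$ \emph{markers}. A \emph{position} assigns to each marker $h$ a \emph{reach} $U_h\subseteq B$, and initially every reach is $B$. A round has three parts.
\begin{enumerate}
\item Player I plays a selection $Y$.
\item Player II \emph{answers} with a marker $h$ such that $U_h\cap Y\neq\emptyset$.
\item The reach of $h$ becomes $Y$. For every other marker $g$ with $U_g\cap Y\neq\emptyset$, the reach becomes $U_g\cup Y$. The remaining reaches are unchanged.
\end{enumerate}
Player I wins if II is ever unable to answer. Otherwise II wins.
\end{Definition}

There are finitely many positions. Backward induction therefore shows that one player has a computable winning strategy, and decides which player it is.

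We need one more piece of notation. Let $\Last_c(M,\sigma)$ be the set of the $c$ distinct hypotheses most recently output by $M$ on initial segments of $\sigma$, including $\sigma$ itself. If fewer than $c$ have appeared, we take all of them. We shall use the following observation.
\begin{itemize}
\item[$(*)$] If $M$ $\Fex_c$-identifies $T$, then $\Last_c(M,T\upto t)$ is eventually constant, and its final value contains a code for $\content(T)$.
\end{itemize}
Indeed, from some point on $M$ outputs only the hypotheses that it outputs infinitely often. There are at most $c$ of these, and once each has appeared again the set no longer changes.

\begin{Theorem}\label{game}
Let $m>n/2$ and $f=n-m$. Then $\Team^m_n\Fex_b\subseteq\Fex_c$ if and only if II has a winning strategy in $G(m,f,b,c)$.
\end{Theorem}

\begin{proof}
Suppose first that I has a winning strategy, and fix a computable one. For each $e$ we produce a nonempty set $L_e\subseteq N_e=\{\langle e,y\rangle:y\in\mathbb N\}$ that $M_e$ does not $\Fex_c$-learn. To do so we enumerate, uniformly in $e$, sets $V_x=V^e_x\subseteq N_e$ for $x\in B$.

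The construction is divided into attempts. Attempt $k$ starts with a string $\sigma_k$, and at that moment every $V_x$ equals $\content(\sigma_k)$. The attempt assumes that $M_e$ outputs only members of $H_k=\Last_c(M_e,\sigma_k)$ on extensions of $\sigma_k$ with content in $N_e$. It begins a new play of the game, in which the members of $H_k$ are regarded as distinct markers. Fix a computable listing of the strings with content in $N_e$.

\medskip
\textbf{Stage 0:} Let $\sigma_0$ have the single entry $\langle e,0\rangle$. Put this number into every $V_x$ and start attempt $0$.

\textbf{Stage $s+1$:} Let $k$ be the current attempt. Take the first of the following actions that applies, if any does.
\begin{enumerate}
\item Among the first $s$ strings of the listing there is an extension $\tau$ of $\sigma_k$ with $M_e(\tau)\notin H_k$. Let $\sigma_{k+1}$ be the first such $\tau$ followed by a list of $\bigcup_{x\in B}V_x$. Enumerate $\content(\sigma_{k+1})$ into every $V_x$ and start attempt $k+1$.
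\item No round of the current play is open. Open one by letting I play the selection $Y$ given by the strategy. Take the least $z\in N_e$ that is in no $V_x$, called the \emph{label} of the round. Enumerate
$$F=\{z\}\cup\bigcup_{x\in Y}V_x$$
into $V_x$ for each $x\in Y$.
\item A round with set $F$ is open, and $W_{h,s}=F$ for some $h\in H_k$. Close the round, with the least such $h$ as the answer of II.
\end{enumerate}
\medskip

We check that the answers are legal. If $g$ has answered in the current play, let $z_g$ be the label of the last round it answered. We show at the same time, by induction, that between rounds
$$U_g=\{x\in B:z_g\in V_x\}.$$
Consider a new round with selection $Y$, label $z$ and set $F$. By the induction hypothesis, $z_g\in F$ exactly when $U_g$ meets $Y$. Suppose that $h$ closes the round. If $h$ has not answered before, its reach is $B$. If it has, then $z_h\in W_{h,s}=F$, so its reach meets $Y$. In both cases the answer is legal. After the round, $z\in V_x$ holds exactly for $x\in Y$. For $g\neq h$, the set $\{x:z_g\in V_x\}$ has absorbed $Y$ if it met $Y$, and is otherwise unchanged. This completes the induction.

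\smallskip
\textbf{Case 1:} There are infinitely many attempts. Each $\sigma_{k+1}$ properly extends $\sigma_k$, since $M_e(\sigma_k)\in H_k$. Thus $T=\bigcup_k\sigma_k$ is an enumeration. Let $L_e=\content(T)$, and note that $V_x=L_e$ for every $x\in B$. The value of $\Last_c(M_e,T\upto t)$ changes somewhere between each $\sigma_k$ and $\sigma_{k+1}$. By $(*)$, $M_e$ does not $\Fex_c$-identify $T$.

\smallskip
\textbf{Case 2:} Attempt $k$ never ends. Since I follows a winning strategy and all answers are legal, some round of this attempt is never closed. Let $Y$ and $F$ be its selection and its set, and put $L_e=F$. Then $V_x=L_e$ for every $x\in Y$. No $h\in H_k$ codes $F$, because $F$ is finite and the round would eventually close. There is an enumeration of $F$ extending $\sigma_k$. Action (1) never applies again, so on that enumeration $M_e$ eventually outputs only members of $H_k$. Hence $M_e$ does not learn $L_e$.

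\smallskip
It follows that $\mathcal L=\{L_e:e\in\mathbb N\}$ is not in $\Fex_c$. We now give a team for $\mathcal L$. It has $f$ members that output a canonical code for the finite set seen so far, and one member for each row $i$. On input $\sigma$, the member for row $i$ reads $e$ from the first number in $\sigma$, outputting $0$ if there is none. It then runs the construction for $e$ through stage $|\sigma|$. If the latest selection has a cell $x$ in row $i$, it outputs the code for $V^e_x$. Otherwise it outputs the code for $V^e_{(i,1)}$.

In Case 1, each of the $m$ row members eventually uses at most $b$ codes, all correct. In Case 2, at least $m-f$ row members converge to a correct code, and so do the other $f$ members. Therefore $\mathcal L\in\Team^m_n\Fex_b$.

\bigskip
For the converse, fix a computable winning strategy for II. We first merge the codes supplied by the team and then choose among the results, as Jain and Sharma do for $b=c=2$. The merging step computes, from any array of codes $(p_x)_{x\in B}$, codes $q_1,\ldots,q_c$ with the following property.
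\begin{itemize}
\item[$(**)$] If $Y$ is a selection and $W_{p_x}=L$ for all $x\in Y$, then $W_{q_h}=L$ for some $h$.
\end{itemize}
We use delayed copies of the sets $W_{p_x}$, a device taken from \cite{SVZ}. Keep finite sets $A_x$ for the cells and $E_h$ for the markers, all initially empty. Let $Y_0,Y_1,\ldots$ be a computable list in which every selection occurs infinitely often. At stage $s$, put $D=\bigcap_{x\in Y_s}W_{p_x,s}$. Do nothing unless $A_x\subseteq D$ for all $x\in Y_s$. If this holds, play $Y_s$ in the game, let $h$ be the answer of the strategy, and set
$$E_h:=D,\qquad A_x:=W_{p_x,s}\quad(x\in Y_s).$$

We claim that $E_g\subseteq A_x$ whenever $x\in U_g$. This is true initially. When $Y_s$ is played, every marker $g$ whose reach meets $Y_s$ satisfies $E_g\subseteq D$. Moreover, $D$ is contained in the new $A_x$ for each $x\in Y_s$, and no $A_x$ shrinks. So the claim is preserved. The same argument shows that $E_h$ only grows. Let $q_h$ be a code for the union of its values.

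Let $Y$ and $L$ be as in $(**)$. Some $x\in Y$ belongs to infinitely many played selections. Otherwise the sets $A_x$ for $x\in Y$ would settle on finite subsets of $L$, and $Y$ would be played at every large stage at which it is listed. Fix such an $x$ and a marker $h$ that answers selections containing $x$ at stages $s_0<s_1<\cdots$. After stage $s_{i+1}$ we have
$$W_{p_x,s_i}\subseteq E_h\subseteq W_{p_x,s_{i+1}}.$$
Thus $W_{q_h}=L$, which proves $(**)$.

Now let $P_1,\ldots,P_n$ be a team. We define a learner $M$ on $T\upto t$. Choose the $m$ members for which $\Last_b(P_i,\cdot)$ has been unchanged longest, breaking ties by index. Taking them in order of index, write their sets $\Last_b(P_i,T\upto t)$ into the rows of an array. Each set is listed in increasing order, with its last entry repeated if necessary. Compute $q_1,\ldots,q_c$ from this array. The \emph{score} of $q_h$ is the largest $u\leq t$ such that
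$$W_{q_h,t}\cap[0,u)=W_{P_i(T\upto t),t}\cap[0,u)$$
for at least $m$ values of $i\leq n$. The learner $M$ outputs the first $q_h$ of greatest score.

Suppose that $T$ enumerates $L$ and that at least $m$ members $\Fex_b$-identify $T$. Call those members successful. By $(*)$, at least $m$ of the sets $\Last_b(P_i,T\upto t)$ converge. Hence the choice of members converges, and so do the array and the codes $q_h$. At most $f$ members are unsuccessful, so at least $m-f$ rows of the final array contain a code for $L$. By $(**)$, one of the final $q_h$ codes $L$.

The successful members eventually draw their hypotheses from a fixed finite set of codes for $L$. The score of a correct $q_h$ therefore tends to infinity. If instead $y\in W_{q_h}\mathbin{\triangle}L$, then the score of $q_h$ is eventually at most $y$, since any $m$ members include a successful one. So $M$ eventually outputs only correct codes among $q_1,\ldots,q_c$, and it $\Fex_c$-identifies $T$.
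\end{proof}

\begin{Corollary}\label{upper}
For $m>n/2$ we have $\kappa(m,n,b)\leq(n-m+1)b$, and $\kappa$ is computable.
\end{Corollary}

\begin{proof}
Let II assign one marker to each cell of the first $f+1$ rows. Every selection contains such a cell, and II answers with its marker. Each marker always has its own cell in its reach, so this strategy wins. To compute $\kappa$, solve the games with $c\leq(f+1)b$.
\end{proof}

\section{$\Team^{n-1}_n\Fex_3\neq\Fex_3$}\label{sthree}

From now on fix $m>n/2$ and $f=n-m$. Player I may omit only $f$ rows, which can be a negligible part of the board. So I will not try to win at once. On a board of width three, I repeatedly offers II a choice between losing in the next round and giving up the cover of one more row. The number of rounds grows with $m$, but the width does not.

We set this up so that strategies on different parts of the board can be combined. A \emph{region of width $v$} is a set with exactly $v$ cells in each row. A \emph{column} is any region of width $1$. Every column is a selection, and a region of width $v$ can be partitioned into $v$ columns. A marker is \emph{confined} to a set $Z$ if its reach is contained in $Z$. The rules immediately give three facts.
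\begin{itemize}
\item A marker that answers a subset of $Z$ becomes confined to $Z$.
\item A marker confined to $Z$ remains so when a subset of $Z$ is played.
\item A marker confined to $Z$ cannot answer a selection disjoint from $Z$, and its reach is unaffected by such a selection.
\end{itemize}

\begin{Definition}
Width $v$ \emph{forces} $k$ markers if the following holds for all $b\geq v$, all $c$, every position of $G(m,f,b,c)$ and every region $Z$ of width $v$. Starting from that position and playing only subsets of $Z$, player I can ensure that, after finitely many rounds, either I has won or $k$ different markers have answered. Let $\varphi(v)$ be the largest number of markers forced by width $v$.
\end{Definition}

\begin{Lemma}\label{add}
For all positive $v$ and $w$,
$$v\leq\varphi(v)\leq\kappa(m,n,v)\qquad\text{and}\qquad\varphi(v+w)\geq\varphi(v)+\varphi(w).$$
\end{Lemma}

\begin{proof}
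If width $v$ forces more than $c$ markers, then I wins $G(m,f,v,c)$. By Theorem~\ref{game} and Corollary~\ref{upper}, $\varphi(v)$ exists and is at most $\kappa(m,n,v)$. Split a region of width $v+w$ into regions of widths $v$ and $w$, and play in one after the other. The markers that answer in the first are confined to it and cannot answer in the second. This gives superadditivity. Since playing one column forces one marker, we also get $\varphi(v)\geq v$.
\end{proof}

\begin{Theorem}\label{main}
If $n/2<m<n$, then $\kappa(m,n,b)\geq b+\lfloor b/3\rfloor$. In particular,
$$\Team^{n-1}_n\Fex_b\neq\Fex_b\qquad\text{for all }b\geq3\text{ and }n\geq3.$$
\end{Theorem}

\begin{proof}
By Lemma~\ref{add}, it suffices to show that $\varphi(3)\geq4$ when $f\geq1$. Fix a region of width $3$. Player I starts by playing three disjoint columns in it. Unless I has won, they are answered by three different markers. We may assume that only these three answer afterwards, and we show how I reaches a selection that none of them can answer.

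For a set $R$ of rows, let $\overline R$ be its complement, and let $Z[R]$ be the set of cells of $Z$ in the rows of $R$. Call a position an \emph{$R$-position} if the region can be partitioned into columns $X,Y,Z$, and the three markers can be named $\alpha,\beta,\gamma$, so that
$$U_\alpha\subseteq X,\qquad U_\beta\subseteq Y,\qquad U_\gamma\subseteq Y\cup Z[R].$$
After the first three rounds we have an $R$-position with $R$ the set of all rows. We proceed by induction on $|R|$.

If $R=\emptyset$, none of the three markers can answer $Z$. Otherwise, pick $r\in R$ and put $S=R\setminus\{r\}$. Exchanging the cells of $X$ and $Z$ in the rows of $S$ gives two columns
$$X'=Z[S]\cup X[\overline S],\qquad Z'=X[S]\cup Z[\overline S].$$
Player I plays $X'$. It is disjoint from $Y$, so $\beta$ cannot answer and remains confined to $Y$.

\smallskip
\textbf{Case 1:} The answer is $\alpha$. All three markers are now confined to $X'\cup Y\cup Z[R]$. This set meets $Z'$ only in row $r$. Since $f\geq1$, deleting that cell from $Z'$ leaves a selection, and none of the three markers can answer it.

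\smallskip
\textbf{Case 2:} The answer is $\gamma$. The reaches now satisfy
$$U_\beta\subseteq Y,\qquad U_\gamma=X',\qquad U_\alpha\subseteq X'\cup X=X'\cup Z'[S].$$
This is an $S$-position, with columns $Y,X',Z'$ and markers $\beta,\gamma,\alpha$ in that order. As $|S|<|R|$, the induction hypothesis applies.
\end{proof}

\section{$\kappa(m,n,b)\sim(n-m+1)b$}\label{sasym}

The strategy in Corollary~\ref{upper} keeps every hypothesis of $f+1$ team members and makes no attempt to merge them. We now show that it is asymptotically optimal.

Suppose that I can force about $d$ markers per unit of width. Let a marker answer a selection, and then hand the cells of that selection, one at a time, to regions in which I forces markers at this rate. If the original marker never answers again, it ends up confined to those regions, and I has gained it without spending any width. We shall feed each region from $f+1$ such selections per unit of width. If $d<f+1$, a fixed fraction of their markers does not answer, and this lets I exceed the rate $d$.

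\begin{Theorem}\label{asym}
If $m>n/2$, then
$$\lim_{b\to\infty}\frac{\kappa(m,n,b)}{b}=n-m+1.$$
\end{Theorem}

\begin{proof}
Put $k=f+1$ and $d=\sup_v\varphi(v)/v$. By Lemma~\ref{add} and Corollary~\ref{upper}, $\varphi(b)\leq\kappa(m,n,b)\leq kb$. Superadditivity gives $\varphi(b)\geq\lfloor b/v\rfloor\varphi(v)$ for every $v$, so $\varphi(b)/b$ tends to $d$. It therefore suffices to prove $d=k$.

Assume that $d<k$, and choose a positive integer $N$ with $d/k\leq1-1/N$. Set
$$J=2^m,\qquad\Lambda=2kN,\qquad K=2^{m+1}N\Lambda^J.$$
Choose $u$ with $\varphi(u)>(d-1/K)u$, and let $v_j=N\Lambda^{J-j}u$ for $0\leq j\leq J$. Summing a geometric series gives
\begin{equation}\label{supply}
v_j/N\geq k\sum_{j<i\leq J}v_i,\qquad\text{and also}\qquad v_j/N\geq u.
\end{equation}
We shall show that width $Ku$ forces $K\varphi(u)+u$ markers. This number exceeds $dKu$, contrary to the definition of $d$.

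Fix any position and a region $Z$ of width $Ku=2^{m+1}v_0$, partitioned into columns. We describe a strategy for I, assuming throughout that II is able to answer.

\medskip
\textbf{Step 0:} For each set $R$ of $m-f$ rows, take $v_0$ new columns $X$ and play $X[R]$ for each of them. These selections are disjoint, so different markers answer them. Call each selection the \emph{home} of the marker that answered it. At least $v_0\geq v_1+\cdots+v_J$ columns have not been used. We call them \emph{spare}.
\medskip

Each later step $j$ will play inside a region $C_j$ of width $v_j$, and these regions will be pairwise disjoint. Let $C$ denote the union of those chosen so far. The \emph{remainder} of a marker from Step 0 is the part of its home outside $C$. Its \emph{type} is the set of rows that its remainder meets.

We maintain a collection $\mathcal R$ of sets of rows and, for each $R\in\mathcal R$, a \emph{stock} of markers of type $R$. Between steps, the following will hold.
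\begin{enumerate}
\item[(a)] A marker in a stock has not answered since Step 0, and it is confined to the union of $C$ and its remainder.
\item[(b)] A stock created at Step $j$ had at least $v_j/N$ members when it was created. Each later Step $i$ removed at most $kv_i$ of them.
\end{enumerate}
After Step 0, $\mathcal R$ consists of all sets of $m-f$ rows, each with its $v_0$ markers. No set is ever removed from $\mathcal R$.

As long as $\emptyset\notin\mathcal R$, the inclusion-minimal members of $\mathcal R$ together cover at least $k$ rows. Otherwise they would all lie inside a set $Q$ of $f$ rows. But $\overline Q\in\mathcal R$, so $\overline Q$ contains a minimal member, and that member would be empty.

\medskip
\textbf{Step $j$, for $j\geq1$, performed while $\emptyset\notin\mathcal R$:} Choose distinct rows $r_1,\ldots,r_k$ and minimal members $R_1,\ldots,R_k$ of $\mathcal R$ with $r_i\in R_i$. The $R_i$ need not be distinct. For each $i\leq k$, remove a \emph{batch} of $v_j$ markers from the stock of $R_i$, so that the batches are disjoint. There are enough markers by (b) and \eqref{supply}.

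Form $C_j$ as follows. In row $r_i$, take the $v_j$ cells belonging to the remainders of the markers in batch $i$. In all other rows, take the cells of $v_j$ new spare columns. This is a region of width $v_j$. It is disjoint from the earlier regions and from the remainders of all markers still in stock.

Play inside $C_j$, stopping as soon as $\varphi(v_j)$ different markers have answered there. Since $\varphi(v_j)\leq dv_j$, there is a batch $i$ in which at most $dv_j/k$ markers have answered. At least $v_j/N$ of its markers have not, and these now have type $R_i\setminus\{r_i\}$. By minimality of $R_i$, this set is not yet in $\mathcal R$. Add it to $\mathcal R$, with those markers as its stock.
\medskip

Condition (b) is preserved by construction. For (a), the markers left in the old stocks were confined to sets disjoint from $C_j$, so the step did not affect them. The reach of a marker in the new stock gained only cells of $C_j$, and the cell it lost from its remainder is also in $C_j$. Thus (a) is preserved as well.

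Every step adds a new set of rows to $\mathcal R$. Hence $\emptyset\in\mathcal R$ after some Step $\ell\leq J$. By (a), (b) and \eqref{supply}, its stock contains at least $u$ markers. They answered in Step 0, have not answered since, and are confined to $C$. In addition, for $1\leq j\leq\ell$, the $\varphi(v_j)$ markers that answered in Step $j$ have been confined to $C_j$ ever since. All these markers are therefore distinct and confined to $C$.

Finally, $Z\setminus C$ is a region of width $w=Ku-(v_1+\cdots+v_\ell)>0$. Playing in it, I forces $\varphi(w)$ markers, none of which has been counted yet. The widths $v_1,\ldots,v_\ell,w$ are multiples of $u$ with sum $Ku$. By Lemma~\ref{add}, the number of markers that have answered is at least
$$u+\varphi(v_1)+\cdots+\varphi(v_\ell)+\varphi(w)\geq u+K\varphi(u).$$
This is the required contradiction.
\end{proof}

\section{Conclusion}

Theorems \ref{one} and \ref{two}, together with Theorem~\ref{main}, give the aggregation ratio of $\Fex_b$ for every finite $b$:
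$$\frac23\quad(b=1),\qquad\frac56\quad(b=2),\qquad1\quad(b\geq3).$$
By Theorem~\ref{asym}, the cost of aggregation for large $b$ is governed by the number of members allowed to fail, whatever fraction of the team they form. Our estimate of the rate of convergence depends on $m$ and $n$, and we have no closed formula for $\kappa$.

For fixed $b$, a high success ratio does give a bound independent of the size of the team. Felsner~\cite{Felsner} proved that an order of width at most $b$, presented so that each new element is maximal, can be partitioned on-line into $b(b+1)/2$ chains. Order the rounds of a play by the transitive closure of the relation ``is earlier than, and has a selection meeting that of''. If $m>(b+1)f$, the board has no $b+1$ disjoint selections, so this order has width at most $b$. The reach of a marker absorbs the selection of every round above the last one it answered. Hence II wins by using one marker for each chain, and we obtain
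$$b+\lfloor b/3\rfloor\leq\kappa(m,n,b)\leq\frac{b(b+1)}2\qquad\text{whenever}\qquad\frac{b+1}{b+2}<\frac mn<1.$$

Our lower bound also has a consequence that does not mention learning. A list of $N$ codes contains at most $N/w$ sets that are coded $w$ or more times. However, for every constant $A$ there are $N$ and $w$ such that no algorithm turns each list of $N$ codes into at most $AN/w$ codes that include a code for each such set. To see this, take $f+1>2A$, $m=2f+1$, $w=f+1$ and $N=mb$. The proof of Theorem~\ref{asym} gives $\varphi(b)>2Ab>AN/w$ for large $b$. Given an algorithm, the recursion theorem lets us enumerate sets $V_x$, $x\in B$, while knowing its output $H$ on their codes. Running actions (2) and (3) of Theorem~\ref{game} against $H$ produces a finite set that equals at least $w$ of the $V_x$ and has no code in $H$. So the number of codes needed is not linear in $N/w$. For the closely related game of cats and ants, \cite{SVZ} records only a linear lower bound.

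\end{document}
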